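\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\symdif}{\mathbin{\triangle}}

\title{Optimal Deterministic and Near-Optimal Randomised\\
Online Matching with Size-Based Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online min-cost perfect matching with size-based delay (MPMD-Size). In this problem $m$ requests appear over time in a metric space, matching two of them costs their distance, and each timestep carries a penalty that is a non-decreasing function of the number of pending requests. Deryckere and Umboh (APPROX 2023) gave an $O(2^m)$-competitive deterministic algorithm and an $O(m^4)$-competitive randomised algorithm. We first give an $m$-competitive deterministic algorithm and show that no positive constant can be subtracted from this ratio. We then determine the randomised competitive ratio up to logarithmic factors: it is $O(\sqrt m\log m)$ and $\Omega(\sqrt m/(\log m\log\log m))$. The previous randomised lower bound in terms of $m$ was logarithmic. Both algorithms are non-clairvoyant and need no prior knowledge of $m$ or of the metric space.
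\end{abstract}

\section{Introduction}

In an online problem with delay, an algorithm may postpone a request in the hope of serving it more cheaply later, but it pays for the wait. A central example is min-cost perfect matching with delays (MPMD), due to Emek et al.~\cite{EKW}. Here $m$ requests appear over time in an $n$-point metric space. They must be paired irrevocably, so as to minimise the total length of the pairs plus the total delay cost.

Deryckere and Umboh~\cite{DU} introduced the variant with \emph{size-based} delay (MPMD-Size). Its delay cost in timestep $t$ is $f_t(h)$, where $h$ is the number of pending requests and $f_t$ is a non-decreasing function that is revealed only at time $t$. Their main result is a reduction to metrical task systems (MTS), which yields an $O(2^m)$-competitive deterministic algorithm and an $O(m^4)$-competitive randomised algorithm. Their lower bounds, written in terms of $m$, are $m/2$ and $\Omega(\log m)$ respectively. Both gaps are exponential.

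Gan et al.~\cite{GSU} later studied the dependence on $n$. On every $n$-point metric they showed that the deterministic ratio is $\Theta(2^n)$ and that the randomised ratio is $\Omega(n)$ and $O(n^2)$. These results leave the gaps in $m$ exponential. Even for $n=m$ the upper bounds read $O(2^m)$ and $O(m^2)$, while the lower bounds simulate a task system with $2^{n-1}$ states and do not limit the number of requests.

In this paper we close the deterministic gap, and we close the randomised gap up to logarithmic factors. We begin with the algorithms.

\begin{theorem}\label{thm:det}
MPMD-Size has an $m$-competitive deterministic algorithm.
\end{theorem}

\begin{theorem}\label{thm:rand}
MPMD-Size has an $O(\sqrt m\log m)$-competitive randomised algorithm.
\end{theorem}

Both algorithms work in the setting of~\cite{DU}: they know neither the future delay functions nor the metric space. They also do not know $m$, and their guarantees have no additive term. We make no attempt to bound their running time. The corresponding lower bounds are as follows.

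\begin{theorem}\label{thm:detlb}
There is no constant $\gamma>0$ for which MPMD-Size has an $(m-\gamma)$-competitive deterministic algorithm. A deterministic algorithm that is told $m$ in advance still has competitive ratio at least $m-1$, for every even $m\ge2$.
\end{theorem}

\begin{theorem}\label{thm:randlb}
The competitive ratio of any randomised algorithm for MPMD-Size is
\[
\Omega\left(\frac{\sqrt m}{\log m\,\log\log m}\right),
\]
even if the algorithm is told $m$, the metric space and all delay functions in advance.
\end{theorem}

The randomised competitive ratio is therefore $\widetilde\Theta(\sqrt m)$. We do not determine its exact logarithmic factor.

\subsection{Our Techniques}

We keep one part of the reduction of~\cite{DU}. An algorithm may revise its choice of matched requests, paying for each revision, and the resulting \emph{schedule} can be converted online into an irrevocable matching. We do not pass the schedule problem to a general MTS algorithm, since doing so ignores the fact that the delay depends only on the size of a state.

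\paragraph{Following the optimum.}
Our deterministic schedule moves to the optimal solution of the input seen so far, but only when that solution matches more requests than the current state. This happens at most $m/2$ times, and the delay is paid for by the growth of the optimum. The rule is an analogue of the Permutation algorithm for online metric bipartite matching~\cite{KP,KMV}. The lower bound combines the star metric used for that problem with the adversary of~\cite{DU}, and adds a rent-or-buy argument to obtain the last additive unit.

\paragraph{Guessing a small part of the optimum.}
Our randomised algorithm partitions the requests online into clusters of diameter about $\OPT\cdot\log m/\sqrt m$. In expectation only $O(\sqrt m)$ optimal pairs join different clusters. We show that these pairs are all that has to be guessed. Given them, one can match as many requests as the optimum at all times, while moving by only two cluster diameters per arrival. Trying the guesses in random order, as for uniform task systems~\cite{BLS}, leads to $O(\sqrt m\log m)$ changes of guess in expectation.

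\paragraph{Making every hidden bit expensive.}
For the randomised lower bound, we let the algorithm's matching encode a string of $k$ bits, and we use arrivals to test short sums of these bits against a hidden string. The optimum pays $O(k)$. The hidden bits are revealed one at a time, and the tests ensure that each wrongly predicted bit costs the algorithm $\Omega(k)$. This takes only $\widetilde O(k)$ requests per bit. The tests are arranged on nested blocks of doubling length, an idea that we take from the relaxed locally correctable codes of Kumar and Mon~\cite{KM} and of Cohen and Yankovitz~\cite{CY}.

\subsection{Related Work}

Emek et al.~\cite{EKW} considered linear delay, which is the special case $f_t(h)=h$. For this case Azar et al.~\cite{ACK} gave an $O(\log n)$-competitive randomised algorithm, and Ashlagi et al.~\cite{Ash} proved a lower bound of $\Omega(\log n/\log\log n)$. Dufay and Wattenhofer~\cite{DW} obtained a deterministic ratio of $O(\log^5 m)$. Ahmadian et al.~\cite{Ahm} recently gave deterministic algorithms with logarithmic ratios for both linear and concave delays. Theorem~\ref{thm:randlb} shows that no ratio polylogarithmic in $m$ is possible for size-based delays, even with randomisation and clairvoyance.

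Deryckere and Umboh~\cite{DU} also considered delays that are arbitrary monotone functions of the pending set, and showed that no deterministic ratio depending only on $n$ or $m$ is then possible. Kawase and Nakayoshi~\cite{KN} study a different problem with a similar name, in which the cost of serving a group of requests depends on the size of the group.

\section{Preliminaries}

This section fixes the model and reduces the problem to constructing a schedule. We write $[r]=\{1,\dots,r\}$, and $\log$ has base $2$.

\subsection{Matching with Size-Based Delay}

Time is divided into timesteps $t=1,2,\dots$. In timestep $t$, some requests arrive and a non-decreasing function $f_t\colon\mathbb Z_{\ge0}\to\mathbb R_{\ge0}$ with $f_t(0)=0$ is revealed. The algorithm then matches some pairs $\{u,v\}$ of pending requests, paying the distance $d(u,v)$ for each. Finally it pays $f_t(h)$, where $h$ is the number of requests still pending. Several requests may share a location. The total number $m$ of requests is even, and $\sum_t f_t(1)=\infty$. Hence any solution of finite cost eventually matches every request.

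Let $\ALG$ and $\OPT$ be the costs of the algorithm and of an optimal offline solution. The algorithm is $\rho(m)$-competitive if $\E[\ALG]\le\rho(m)\cdot\OPT$ for every $m$ and every input with $m$ requests. The input does not depend on the algorithm's random choices.

We number the requests $1,\dots,m$ in order of arrival, and let $m_t$ be the number that have arrived by timestep $t$. For a matching $A$, not necessarily perfect, $V(A)$ is the set of requests it covers, $d(A)$ is its total length, and $A_{\le r}$ is the set of its pairs contained in $[r]$.

\begin{definition}[Prefix optimum]
Let $\OPT_0=0$. For $t\ge1$, let $\OPT_t$ be the minimum of
\[
d(A)+\sum_{s=1}^t f_s\bigl(m_s-2|A_{\le m_s}|\bigr)
\]
over all matchings $A$ on $[m_t]$, and let $A_t$ be a minimiser.
\end{definition}

Both $\OPT_t$ and $A_t$ can be computed in timestep $t$.

\begin{observation}\label{obs:prefix}
For all $t\ge1$, we have $\OPT_{t-1}+f_t(m_t-2|A_t|)\le\OPT_t\le\OPT$.
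\end{observation}

\begin{proof}
For the first inequality, use $(A_t)_{\le m_{t-1}}$ as a candidate for $\OPT_{t-1}$. For the second, let $A$ be the final matching of an optimal solution. By timestep $s$ that solution has matched at most $|A_{\le m_s}|$ pairs, so $A_{\le m_t}$ is a candidate for $\OPT_t$ of value at most $\OPT$.
\end{proof}

\subsection{From Schedules to Matchings}

A \emph{state} is a set of requests of even size. Let $\|S\|$ be the minimum length of a perfect matching on the state $S$, and let $c(S,S')=\|S\symdif S'\|$. The union of perfect matchings on $S$ and $S'$ consists of cycles and of paths that pair up $S\symdif S'$. Shortcutting these paths gives
\begin{equation}\label{eq:triangle}
\|S\symdif S'\|\le\|S\|+\|S'\|.
\end{equation}
It follows that $c$ satisfies the triangle inequality.

\begin{definition}[Schedule]
A \emph{schedule} is a sequence of states $S_0=\emptyset,S_1,S_2,\dots$ with $S_t\subseteq[m_t]$. In timestep $t$ it incurs the \emph{transition cost} $c(S_{t-1},S_t)$ and the \emph{delay cost} $f_t(m_t-|S_t|)$.
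\end{definition}

The next lemma is a form of the conversion in~\cite{DU}; see also~\cite{GSU}. Our transition cost differs slightly from that of~\cite{DU}, so we include the proof.

\begin{lemma}\label{lem:convert}
A schedule that is produced online can be converted online into a solution of MPMD-Size of no greater cost.
\end{lemma}

\begin{proof}
Let $Y$ be the set of requests matched so far. In timestep $t$, repeat the following while $|Y|<|S_t|$. Take a minimum-length perfect matching on $Y\symdif S_t$. Since $|S_t\setminus Y|>|Y\setminus S_t|$, it has a pair $\{u,v\}\subseteq S_t\setminus Y$. Both requests are pending, and we match them. This decreases $c(Y,S_t)$ by at least $d(u,v)$.

The potential $c(Y,S_t)$ starts at zero and is non-negative. It increases only when the schedule moves, and then by at most the transition cost. So the total length of our pairs is at most the total transition cost. Timestep $t$ ends with $|Y|\ge|S_t|$, so our delay cost is at most that of the schedule.
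\end{proof}

\section{A Deterministic Algorithm for MPMD-Size}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Define a schedule by
\[
S_t=\begin{cases}V(A_t)&\text{if }2|A_t|>|S_{t-1}|,\\ S_{t-1}&\text{otherwise.}\end{cases}
\]
We always have $|S_t|\ge2|A_t|$. By Observation~\ref{obs:prefix}, the delay cost in timestep $t$ is at most $\OPT_t-\OPT_{t-1}$. The total delay cost is thus at most $\OPT$.

Every state of the schedule satisfies $\|S_t\|\le\OPT$. The state changes at most $m/2$ times, because each change increases its size by at least two. The first change starts from $\emptyset$ and costs at most $\OPT$. By~\eqref{eq:triangle}, every later change costs at most $2\OPT$. The total transition cost is therefore at most $(m-1)\OPT$, and Lemma~\ref{lem:convert} completes the proof.
\end{proof}

\section{A Randomised Algorithm for MPMD-Size}

To prove Theorem~\ref{thm:rand}, we first assume that upper bounds on the optimum and on the number of requests are given. Section~\ref{sec:double} removes this assumption.

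\begin{proposition}\label{prop:budget}
Given $B>0$ and an integer $M\ge2$, one can produce online a random schedule with the following property. For every timestep $T$ with $\OPT_T\le B$ and $m_T\le M$, we have $\|S_T\|\le2B$, and the expected cost of the first $T$ timesteps is $O(B\sqrt M\log M)$.
\end{proposition}

Until Section~\ref{sec:double} we fix $B$ and $M$, consider only such timesteps, and set
\[
\lambda=\frac{B\ln(M+1)}{\sqrt M}.
\]

\subsection{Clustering the Requests Online}

We use Bartal's random partition~\cite{Bar}, which can be constructed online~\cite{IMSZ}.

\begin{lemma}\label{lem:partition}
Up to $M$ requests can be assigned to clusters, irrevocably on arrival, so that every cluster has diameter at most $\lambda$ and any two requests $u,v$ are separated with probability at most $4\sqrt M\,d(u,v)/B$.
\end{lemma}

\begin{proof}
Let $\eta=2\ln(M+1)/\lambda=2\sqrt M/B$. Each request $r$ draws an independent radius $R_r\in[0,\lambda/2]$ with
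\[
G(s):=\Pr[R_r\ge s]=\frac{(M+1)e^{-\eta s}-1}{M}\qquad(0\le s\le\lambda/2),
\]
and $G(s)=0$ for larger $s$. Request $u$ joins the cluster labelled by the least $r$ with $d(r,u)\le R_r$. This index is at most $u$, so the rule is online, and the clusters have diameter at most $\lambda$.

On $(0,\lambda/2)$ we have $-G'=\eta(G+1/M)$. Hence $G(a)-G(b)\le\eta(b-a)(G(a)+1/M)$ for all $0\le a\le b$. Fix $u,v$, and let $a_r\le b_r$ be the distances from $r$ to these two requests, so that $b_r-a_r\le d(u,v)$. Let $\pi_r=\prod_{r'<r}(1-G(a_{r'}))$ be the probability that no ball before the $r$th contains $u$ or $v$. The requests are separated only if the first ball containing one of them misses the other. This has probability
\[
\sum_r\pi_r\bigl(G(a_r)-G(b_r)\bigr)\le\eta\,d(u,v)\sum_r\pi_r\Bigl(G(a_r)+\frac1M\Bigr)\le2\eta\,d(u,v),
\]
since $\sum_r\pi_rG(a_r)\le1$ and there are at most $M$ terms.
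\end{proof}

\subsection{Turning a Hint into a Schedule}

A \emph{hint} is a matching $F$ on the index set $[M]$. It represents a guess of the optimal pairs that join different clusters, and may mention requests that have not yet arrived.

Once request $r$ has arrived, let $H_r^F$ be the graph on $[r]\setminus V(F)$ in which two requests are adjacent if they lie in the same cluster. Call a matching of $H_r^F$ \emph{best} if it has the largest size among matchings of length at most $B$, and has minimum length among matchings of that size. The key fact is that one arrival changes the set covered by a best matching very little.

\begin{lemma}\label{lem:stable}
For every best matching $P$ of $H_{r-1}^F$, there is a best matching $P'$ of $H_r^F$ with $c(V(P),V(P'))\le2\lambda$.
\end{lemma}

\begin{proof}
If $r\in V(F)$, take $P'=P$. Otherwise choose a best matching $P'$ of $H_r^F$ that minimises $|P\symdif P'|$. The matching $P$ is still available, and deleting $r$ removes at most one pair from $P'$. So $|P'|-|P|\in\{0,1\}$.

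The components of $P\symdif P'$ are alternating paths and cycles. Define the \emph{surplus} of a union $Q$ of components as $|Q\cap P'|-|Q\cap P|$. A single component has surplus $-1$, $0$ or $1$.

Suppose that a non-empty union $Q$ of components avoids $r$ and has surplus zero. Then $P\symdif Q$ is a matching of $H_{r-1}^F$ of size $|P|$, so $d(Q\cap P')\ge d(Q\cap P)$. Consequently $P'\symdif Q$ has the same size as $P'$ and is no longer. It is a best matching closer to $P$, which is a contradiction.

Thus the components avoiding $r$ either all have surplus $1$ or all have surplus $-1$. As $P$ does not cover $r$, a component containing $r$ has surplus $0$ or $1$. The total surplus is also $0$ or $1$, so at most one component avoids $r$. Hence $V(P)\symdif V(P')$ consists of the endpoints of at most two paths. Each path lies within one cluster, so its endpoints are at distance at most $\lambda$.
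\end{proof}

For each hint $F$, start from $P_0^F=\emptyset$ and use Lemma~\ref{lem:stable}, with a fixed tie-breaking rule, to choose best matchings $P_1^F,P_2^F,\dots$ online. Define the states
\[
S_r^F=V(F_{\le r})\cup V(P_r^F).
\]
This is a disjoint union, so~\eqref{eq:triangle} gives
\begin{equation}\label{eq:hint}
\|S_r^F\|\le d(F_{\le r})+B,\qquad
c(S_{r-1}^F,S_r^F)\le d(F_{\le r})-d(F_{\le r-1})+2\lambda.
\end{equation}

\begin{definition}[Alive hint]
A hint $F$ is \emph{alive} in timestep $t$ if
\[
d(F_{\le m_t})\le B\qquad\text{and}\qquad\sum_{s=1}^t f_s\bigl(m_s-|S_{m_s}^F|\bigr)\le B.
\]
\end{definition}

This condition can be checked in timestep $t$. Once it fails, it fails in all later timesteps.

\begin{lemma}\label{lem:alive}
Suppose that $\OPT_T\le B$ and $m_T\le M$. Let $F^*$ be the set of pairs of $A_T$ that are separated by the clustering. Then $F^*$ is alive in timesteps $1,\dots,T$, and $\E|F^*|\le4\sqrt M$.
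\end{lemma}

\begin{proof}
We have $d(F^*)\le d(A_T)\le B$. For every $r\le m_T$, the set $(A_T\setminus F^*)_{\le r}$ is a matching of $H_r^{F^*}$ of length at most $B$. It therefore has at most $|P_r^{F^*}|$ pairs, which gives $|S_r^{F^*}|\ge2|(A_T)_{\le r}|$. So the delay of $F^*$ up to timestep $T$ is at most $\OPT_T\le B$. The bound on $\E|F^*|$ follows by summing Lemma~\ref{lem:partition} over the pairs of $A_T$.
\end{proof}

\subsection{Searching for a Hint}

\paragraph{Description of the schedule.}
For $i=0,\dots,\lceil\log M\rceil$, let $\mathcal F_i$ be the set of hints with at most $2^i$ pairs. Put each $\mathcal F_i$ in a uniformly random order, independently of the clustering, and concatenate these lists by increasing $i$. In timestep $t$, \emph{follow} the first entry $F$ that is alive, that is, set $S_t=S_{m_t}^F$.

\begin{proof}[Proof of Proposition~\ref{prop:budget}]
By Lemma~\ref{lem:alive}, the schedule is well defined up to timestep $T$. By~\eqref{eq:hint}, all its states satisfy $\|S_t\|\le2B$.

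Let $N$ be the number of entries followed up to timestep $T$. Each is followed during an interval of timesteps $t_1,\dots,t_2$ and is alive in timestep $t_2$. The transition in timestep $t_1$ costs at most $4B$. The delay during the interval is at most $B$. By~\eqref{eq:hint}, the other transitions in the interval cost at most $B+2\lambda(m_{t_2}-m_{t_1})$. The total cost is therefore at most
\begin{equation}\label{eq:total}
6BN+2\lambda M.
\end{equation}

To bound $N$, condition on the clustering. This fixes $F^*$ and the lifetime of every hint. The $p$th entry of the list of $\mathcal F_i$ is followed only if it strictly outlives the preceding $p-1$ entries of that list. By symmetry, this has probability at most $1/p$. Since $|\mathcal F_i|\le M^{2^{i+1}}$, the expected number of entries followed from this list is at most $1+2^{i+1}\ln M$.

We never pass the first list that contains $F^*$, and the index of that list satisfies $2^i\le\max\{1,2|F^*|\}$. So the conditional expectation of $N$ is $O((1+|F^*|)\log M)$. Lemma~\ref{lem:alive} now gives $\E[N]=O(\sqrt M\log M)$. Both terms of~\eqref{eq:total} are thus $O(B\sqrt M\log M)$ in expectation.
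\end{proof}

\subsection{Guessing the Optimum and the Number of Requests}\label{sec:double}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
While $\OPT_t=0$, use the state $V(A_t)$. These states have $\|V(A_t)\|=0$ and incur no delay, so they cost nothing. Afterwards, let $B_t$ be the least power of two (with a possibly negative exponent) that is at least $\OPT_t$. Let $M_t$ be the least power of two that is at least $\max\{2,m_t\}$. A \emph{phase} is a maximal interval of timesteps on which $(B_t,M_t)$ is constant. The phases depend only on the input.

In the phase with parameters $(B,M)$, simulate a new copy of the schedule of Proposition~\ref{prop:budget} from timestep $1$, and use its current state in each timestep of the phase. The transition into the phase costs at most $4B$. Up to any finite horizon, the rest of the phase has expected cost $O(B\sqrt M\log M)$.

From one phase to the next, $B\sqrt M$ grows by a factor of at least $\sqrt2$. Moreover, $B\le2\OPT$ and $M\le2m$ throughout. The expected cost up to any horizon is therefore $O(\sqrt m\log m)\cdot\OPT$, and by monotone convergence so is the expected total cost. Lemma~\ref{lem:convert} turns the schedule into the required algorithm.
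\end{proof}

\section{A Deterministic Lower Bound for MPMD-Size}

In both lower bounds, the adversary \emph{ends the input} in a timestep by releasing its last requests, if any, and using $f_t(h)=\min\{h,1\}$ from that timestep onwards.

\begin{proof}[Proof of Theorem~\ref{thm:detlb}]
Fix a deterministic algorithm, and let $\rho(m)$ be its worst-case ratio on inputs with $m=2k$ requests. We show that $\rho(m)\ge m-1$. If the algorithm is not told the number of requests, we also show that
\begin{equation}\label{eq:tradeoff}
\rho(m+2)\le m+2\quad\Longrightarrow\quad\rho(m)\ge m-\frac1{m+1}.
\end{equation}
Taking $m>1/\gamma$ then rules out an $(m-\gamma)$-competitive algorithm.

Consider a star with $k$ leaves and edges of length $1$, and fix $\varepsilon>0$. In the first timestep, one request arrives at the centre and one at each leaf. The adversary plays as follows until the algorithm has matched $k$ pairs. Suppose that the algorithm has matched $j\le k-1$ pairs before the current timestep.
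\begin{enumerate}
\item While fewer than $j$ leaves have received two requests, release a request at a leaf whose only request is already matched.
\item Set $f_t(h)=\varepsilon$ for $h\ge k+1-j$, and $f_t(h)=0$ otherwise.
\end{enumerate}
The first rule can always be carried out. If $s<j$ leaves have received two requests, then these leaves and the centre account for at most $2s+1<2j$ of the matched requests. After the releases, the algorithm has exactly $k+1-j$ pending requests. So it pays $\varepsilon$ in every timestep in which it matches nothing.

Suppose that the input is ended with two requests at each leaf except one leaf $\ell$. This input has $m$ requests. An offline solution can match the centre to $\ell$ in the first timestep and match co-located requests on arrival. It has $k-1-j$ pending requests in each timestep of the play and pays no delay. Thus $\OPT\le1$.

If the algorithm's delay cost reaches $m$ during the play, the adversary ends the input in this way. Then $\rho(m)\ge m$ and we are done. Otherwise the algorithm matches $k$ pairs after paying some delay $D$, and by then all $m$ requests have arrived. It never has two pending requests at the same point, and only one of its pairs uses the centre. Its pairs therefore have total length $2k-1$. Ending the input in the next timestep shows that
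\begin{equation}\label{eq:first}
\rho(m)\ge m-1+D.
\end{equation}

If the number of requests is unknown, the adversary can instead end the input with two further requests, at the centre and at $\ell$. The algorithm then pays at least $m+D$. An offline solution that matches only co-located requests pays $\varepsilon$ per timestep of the play, which is at most $D+k\varepsilon$ in total. So $\rho(m+2)\le m+2$ implies $m+D\le(m+2)(D+k\varepsilon)$, that is,
\[
D\ge\frac{m-(m+2)k\varepsilon}{m+1}.
\]
Substituting this into~\eqref{eq:first} and letting $\varepsilon\to0$ proves~\eqref{eq:tradeoff}.
\end{proof}

\section{A Randomised Lower Bound for MPMD-Size}

We prove Theorem~\ref{thm:randlb} in three parts. We show how an input can test sums of bits, we choose the sums, and we then analyse a random sequence of tests.

\subsection{Translating Tests into Requests}\label{sec:tests}

For $x\in\{0,1\}^k$ and $C\subseteq[k]$, write $x(C)=\sum_{i\in C}x_i$, where the sum is over the integers. Fix positive integers $k,q,\tau$ and a hidden string $z\in\{0,1\}^k$. A \emph{test} is a pair $(C,z(C))$ with $|C|\le q$. We translate a sequence of $\tau$ tests into an input.

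\paragraph{The metric space.}
For each $i\in[k]$ there is a \emph{gadget} consisting of two points $u_i,v_i$ at distance $1$. There are also $2q$ \emph{spare} points. All other distances between distinct points are $\tau+1$. A solution is \emph{local} if it never matches requests at distance $\tau+1$.

At any moment, a solution \emph{holds} the string $x\in\{0,1\}^k$ in which $x_i$ is the parity of the number of pairs it has matched between $u_i$ and $v_i$. It \emph{fails} a test $(C,z(C))$ if the string $x$ held just before the test begins has $x(C)\ne z(C)$.

Gadget $i$ is \emph{idle} if it has received an odd number of requests. It \emph{asks for} $b\in\{0,1\}$ if the numbers of requests received by $u_i$ and by $v_i$ both have parity $b$. By parity, a local solution has at least one pending request in each idle gadget. In a gadget that asks for $b$, it has at least $2|x_i-b|$. Both bounds are attained if no two pending requests are co-located.

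\paragraph{The delay functions.}
Until the input is ended, $f_t(h)=1$ for $h>k+q$, and $f_t(h)=0$ otherwise. In each of these timesteps the adversary sets an integer \emph{allowance} $\theta\in[k-q,k+q]$. To do so, it releases at most one request per spare point, so that exactly the first $k+q-\theta$ spare points have received an odd number of requests. A local solution then pays a delay of $1$ if it leaves more than $\theta$ requests pending in the gadgets. It pays no delay if it leaves at most $\theta$ and has no co-located pending requests.

\paragraph{The requests.}
In the first timestep, each $u_i$ receives one request and each $v_i$ receives two. All gadgets are idle, and the allowance is $k$. Each test $(C,z(C))$ then takes three timesteps.
\begin{enumerate}
\item Release a request at $u_i$ for each $i\in C$, so that these gadgets ask for $0$. The allowance is $k-|C|+2z(C)$.
\item Release requests at $u_i$ and $v_i$ for each $i\in C$, so that these gadgets ask for $1$. The allowance is $k+|C|-2z(C)$.
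\item Release a request at $v_i$ for each $i\in C$, restoring the initial parities. The allowance is $k$.
\end{enumerate}
After the last test, the adversary ends the input with one request at each point that has received an odd number. The number of requests is even and at most $4k+3q+10q\tau$. The metric space and the delay functions depend only on $k$, $q$ and $\tau$.

\begin{lemma}\label{lem:tests}
This input has $\OPT\le2k$. The cost of any solution is at least the number of tests it fails, and is also at least the total number of bit changes in the string it holds.
\end{lemma}

\begin{proof}
An offline solution matches one pair between $u_i$ and $v_i$ in the first timestep for each $i$ with $z_i=1$. It then matches co-located requests as soon as possible. It holds $z$ throughout the tests and meets every allowance exactly. When the input is ended, it needs one more pair between $u_i$ and $v_i$ for each $i$ with $z_i=1$. Its cost is at most $2k$.

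Now consider any solution. Each bit change costs at least $1$. A solution that is not local pays more than $\tau$, the number of tests. Suppose that a local solution fails a test while holding $x$, and does not change $x$ during that test. In the first two timesteps of the test, it has at least $k-|C|+2x(C)$ and $k+|C|-2x(C)$ requests pending in the gadgets, respectively. Since $x(C)\ne z(C)$, one of these exceeds the allowance. So a local solution pays at least $1$ during every test that it fails.
\end{proof}

\subsection{Choosing the Sums}

\begin{lemma}\label{lem:detect}
For integers $\ell>p\ge2$, there is a list of $O((\ell/p)\log p)$ subsets of $[\ell]$, each of size at most $p$, with the following property. Every $Z\subseteq[\ell]$ with $\ell/(4p)\le|Z|\le\ell/p$ meets at least a $1/22$ fraction of the listed sets in exactly one element.
\end{lemma}

\begin{proof}
Form $R$ independent sets, each from $p$ independent uniform draws from $[\ell]$. Fix $Z$ and let $\zeta=|Z|/\ell$. The probability that exactly one draw of a given set lands in $Z$ is
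\[
p\zeta(1-\zeta)^{p-1}\ge\frac14\Bigl(1-\frac1p\Bigr)^{p-1}\ge\frac1{4e}>\frac1{11}.
\]
By the Chernoff bound, the property fails for $Z$ with probability at most $e^{-R/88}$. There are at most $(ep)^{\ell/p}$ subsets of size at most $\ell/p$. By the union bound, any $R>88(\ell/p)\ln(ep)$ suffices.
\end{proof}

Let $k=2^L$ with $L\ge2$. For an integer constant $a\ge88$ to be chosen shortly, set
\[
q=a\lceil L\log^2L\rceil,\qquad q_j=\min\{a2^{L-j},\,q\}\quad(0\le j\le L).
\]
Then $q_L=a$ and $q_{j-1}\le2q_j$. Furthermore, uniformly in $L$,
\begin{equation}\label{eq:sum}
\sum_{j=1}^L\frac{\log^2q_j}{q_j}\le\sum_{r\ge0}\frac{\log^2(a2^r)}{a2^r}+\frac{L\log^2q}{q}=O\Bigl(\frac{\log^2a}{a}\Bigr).
\end{equation}

For $0\le j\le L$, split $[k]$ into consecutive \emph{level-$j$ blocks} of length $2^j$. If $2^j>q_j$, give each level-$j$ block a list of its subsets by applying Lemma~\ref{lem:detect} with $\ell=2^j$ and $p=q_j$. Otherwise, give it the list containing only the empty set. The \emph{syndrome} $\Sigma(z)$ is the sequence of the sums $z(C)$ over all sets $C$ in all lists.

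A sum at level $j$ takes at most $q_j+1$ values. So the logarithm of the number of possible syndromes is at most
\[
\sum_{j=1}^L\frac{k}{2^j}\cdot O\Bigl(\frac{2^j}{q_j}\log q_j\Bigr)\cdot\log(q_j+1)=O\Bigl(k\,\frac{\log^2a}{a}\Bigr),
\]
by~\eqref{eq:sum}. We fix $a$, independently of $L$, so that there are at most $2^{k/4}$ syndromes.

\begin{definition}[Random check]
A \emph{random check for $i\in[k]$} is obtained by choosing $j\in[L]$ uniformly, and then choosing a uniform entry from the list of the level-$j$ block containing $i$.
\end{definition}

\begin{lemma}\label{lem:amplify}
Suppose that $x,x'\in\{0,1\}^k$ differ at position $i$, and differ at fewer than $k/a$ positions in total. Then a random check $C$ for $i$ has $x(C)\ne x'(C)$ with probability at least $1/(22L)$.
\end{lemma}

\begin{proof}
Let $Z_j$ be the set of positions at which $x$ and $x'$ differ within the level-$j$ block containing $i$. Let $j$ be the least level with $|Z_j|<2^j/q_j$. Such a level exists because $|Z_L|<k/a$. Since $i\in Z_j$, we have $2^j>q_j$, and in particular $j\ge1$. By minimality,
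\[
|Z_j|\ge|Z_{j-1}|\ge\frac{2^{j-1}}{q_{j-1}}\ge\frac{2^j}{4q_j}.
\]
The check chooses level $j$ with probability $1/L$. By Lemma~\ref{lem:detect}, it then meets $Z_j$ in exactly one element with probability at least $1/22$. In that case $|x(C)-x'(C)|=1$.
\end{proof}

\subsection{The Adversary and Its Analysis}

The adversary draws $z\in\{0,1\}^k$ uniformly and plays rounds $i=1,\dots,k$. Round $i$ has two halves of $kL$ tests each.
\begin{itemize}
\item In the first half, each tested set is a random check for $i$.
\item In the second half, each tested set is $\{i\}$ with probability $1/2$, and is otherwise a random check for $i$.
\end{itemize}
The sets are drawn independently of each other and of $z$. These $\tau=2k^2L$ tests are translated into an input as in Section~\ref{sec:tests}.

Fix a deterministic algorithm. The \emph{risk} of a test is the probability that the algorithm fails it, conditioned on $z$ and on all earlier tests. This conditioning fixes the string held just before the test and leaves the distribution of the tested set unchanged. Let $X_i$ be the total risk of the tests in round $i$, plus the number of bit changes during that round. The expected total risk equals the expected number of failed tests, so Lemma~\ref{lem:tests} gives
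\begin{equation}\label{eq:risk}
\E\Bigl[\sum_{i=1}^kX_i\Bigr]\le2\,\E[\ALG].
\end{equation}

Call a string $x$ \emph{plausible in round $i$} if, for the given $z$, a random check $C$ for $i$ has $x(C)\ne z(C)$ with probability less than $1/(44L)$. This property depends on $z$ only through $\Sigma(z)$. Consider the strings held just before the tests in the first half of round $i$. Define the \emph{prediction} $g_i$ to be the $i$th bit of the first plausible one, or $0$ if none is plausible.

\begin{claim}\label{clm:cost}
If $g_i\ne z_i$, then $X_i\ge k/a$.
\end{claim}

\begin{proof}
If no string held before a test of the first half is plausible, then that half has total risk at least $kL/(44L)\ge k/a$. Otherwise, let $x$ be the first plausible one, so that $x_i=g_i\ne z_i$.

Suppose that some string $x'$ held before a test of the second half is plausible and has $x'_i=z_i$. Since both strings are plausible, a random check $C$ for $i$ has $x(C)\ne x'(C)$ with probability less than $1/(22L)$. By Lemma~\ref{lem:amplify}, they differ in at least $k/a$ positions. So the round contains at least $k/a$ bit changes.

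In the remaining case, each string held before a test of the second half is implausible or has the wrong $i$th bit. Each such test has risk at least $1/(88L)$, for a total of at least $k/88\ge k/a$.
\end{proof}

\begin{claim}\label{clm:errors}
The set $W=\{i:g_i\ne z_i\}$ satisfies $\E|W|\ge k/20$.
\end{claim}

\begin{proof}
Condition on all the tested sets, which leaves $z$ uniform. The input up to the end of the first half of round $i$ is now determined by $\Sigma(z)$ and $z_1,\dots,z_{i-1}$. The same data determine which strings are plausible, and hence determine $g_i$. Therefore $z$ can be reconstructed, bit by bit, from the pair $(\Sigma(z),W)$.

There are at most $2^{k/4}$ syndromes, and at most $(10e)^{k/10}\le2^{k/2}$ subsets of $[k]$ of size at most $k/10$. So at most $2^{3k/4}\le2^k/2$ strings $z$ have $|W|\le k/10$. Thus $|W|>k/10$ with probability at least $1/2$.
\end{proof}

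\begin{proof}[Proof of Theorem~\ref{thm:randlb}]
By~\eqref{eq:risk} and Claims~\ref{clm:cost} and~\ref{clm:errors}, every deterministic algorithm has $\E[\ALG]\ge k^2/(40a)$ on this input distribution. Averaging over its random choices, the same holds for every randomised algorithm. Every input in the distribution has $\OPT\le2k$, so the competitive ratio is at least $k/(80a)$.

The number of requests is at most $4k+3q+10q\tau=O(k^2L^2\log^2L)$. Given a sufficiently large even $m$, choose the largest $L$ for which $4k+3q+10q\tau\le m$. Then
\[
k=\Omega\left(\frac{\sqrt m}{\log m\,\log\log m}\right).
\]
When ending the input, add co-located pairs of requests until there are exactly $m$. This affects neither bound of Lemma~\ref{lem:tests}. All inputs in the distribution now have the same number of requests, the same metric space and the same delay functions, so the argument also applies to algorithms that know these in advance.
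\end{proof}

\end{document}
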